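\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\title[Natural automorphisms of Hilbert schemes]{A note on two-forms and natural automorphisms of Hilbert schemes of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ker}{Ker}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Boissi\`ere and Sarti that an automorphism of the Hilbert scheme of points on a K3 surface, projective or not, comes from the surface exactly when it preserves the exceptional divisor. In place of the Torelli theorem, we compute the kernel of one holomorphic two-form.
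\end{abstract}

\maketitle

\section*{Introduction}

The Hilbert schemes $S^{[n]}$ of $n\geq 2$ points on a K3 surface $S$ are among the basic examples of irreducible holomorphic symplectic manifolds~\cite{Beauville}. An automorphism $\psi$ of $S$ moves the finite subschemes of $S$, and so defines an automorphism $\psi^{[n]}$ of $S^{[n]}$, called \emph{natural}. It preserves the exceptional divisor $E$, whose points are the non-reduced subschemes. Boissi\`ere--Sarti~\cite[Theorem~1]{BS} proved the converse: every automorphism of $S^{[n]}$ preserving $E$ is natural.

Their proof takes place in cohomology. The Beauville--Bogomolov form turns the automorphism into a Hodge isometry of $H^2(S,\IZ)$. A comparison of the K\"ahler cones of $S$ and $S^{[n]}$, obtained with positive currents and the isospectral Hilbert scheme, shows that this isometry is effective. The global Torelli theorem then provides an automorphism of $S$, and one concludes with Beauville's theorem that $\Aut(S^{[n]})$ acts faithfully on $H^2(S^{[n]},\IZ)$ \cite[Proposition~10]{BeauvilleRemarks}.

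There is also a geometric approach, which starts by lifting the automorphism to the complement of the diagonals in $S^n$. Beauville~\cite[\S5]{BeauvilleRemarks} and Boissi\`ere~\cite[Proposition~2]{Boissiere} used it for surfaces with $\Pic(S)=0$, and Boissi\`ere--Nieper-Wi{\ss}kirchen--Sarti~\cite{BNWS} used a similar lifting for generalized Kummer varieties. For projective surfaces, one goes on to extend the lift to $S^n$, to split the extension as a product by means of ample line bundles, and to compare the $n$ factors. We refer to Oguiso~\cite[\S4]{Oguiso} for the splitting on products of projective K3 surfaces, to Hayashi~\cite{Hayashi} for Enriques surfaces, and to Belmans--Oberdieck--Rennemo~\cite{BOR} for weak Fano surfaces and surfaces of general type. Bansal--Sarkar--Vats~\cite{BSV} have determined all the projective surfaces for which the criterion holds. These arguments leave out the non-projective K3 surfaces with $\Pic(S)\neq 0$.

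The purpose of this note is to give a short proof valid for all K3 surfaces (Theorem~\ref{th:natural}). We keep Beauville's lifting, but we do not extend the lift, and we look at only one of its coordinates. This coordinate pulls back the symplectic form of $S$ to a two-form of rank two, and the only such forms are those coming from a single factor of $S^n$. So the coordinate is a function of a single point of $S$, and this function is the required automorphism. The only tools are covering spaces and Hartogs' theorem. In \S\ref{s:applications} we note that the argument applies to maps defined only outside $E$, and we answer a question of~\cite[\S4]{BS} on the index of an automorphism.

The paper~\cite{BS} contains a second, independent result: the group of birational transformations of a projective irreducible holomorphic symplectic manifold is finitely generated. For this result we do not claim a new method. In \S\ref{s:bir} we only shorten its deduction from the work of Markman~\cite{Markman}, which carries the difficulty here as it does in~\cite{BS}.

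\section{Basic facts on complex manifolds and K3 surfaces}
\label{s:basic}

Let $M$ be a connected complex manifold and $Z\subset M$ a finite union of closed complex submanifolds of codimension at least two. Since $Z$ has real codimension at least four, paths and discs can be moved off $Z$ by transversality. Hence $M\setminus Z$ is connected, and it is simply connected if $M$ is. By Hartogs' theorem, holomorphic functions and forms on $M\setminus Z$ extend to $M$.

The \emph{kernel} of a two-form $\alpha$ at a point $x\in M$ is
$$
\Ker\alpha_x:=\{v\in T_xM\,|\,\alpha_x(v,w)=0\text{ for all }w\in T_xM\}.
$$
If $h\colon M\to N$ is a submersion and $\sigma$ is a non-degenerate two-form on $N$, then $\Ker(h^*\sigma)_x=\Ker d_xh$, because $(h^*\sigma)_x(v,w)=\sigma(d_xh(v),d_xh(w))$ and $d_xh$ is onto.

We use only the following properties of a K3 surface $S$ (see~\cite[Chapter~VIII]{BPV}): it is compact and simply connected, it has no non-zero holomorphic one-form, and it carries a nowhere vanishing, hence non-degenerate, holomorphic two-form $\sigma$.

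\section{Configurations of points on a K3 surface}
\label{s:configurations}

Fix a K3 surface $S$ and an integer $n\geq 2$. As usual, $S^{[n]}$ means the Douady space when $S$ is not projective. It is a connected compact complex manifold, in which the non-reduced subschemes form an irreducible divisor $E$ \cite[\S6]{Beauville}. The points of the dense open set $V:=S^{[n]}\setminus E$ are the subsets of $S$ with $n$ elements. Put
$$
U:=\{(x_1,\ldots,x_n)\in S^n\,|\,x_i\neq x_j\text{ for }i\neq j\}.
$$
Forgetting the order gives an unramified holomorphic covering
$$
\pi\colon U\longrightarrow V,\quad (x_1,\ldots,x_n)\mapsto\{x_1,\ldots,x_n\}.
$$
We write $p_i$ for the $i$-th projection, from $S^n$ or from $U$ to $S$, and $\sigma_i:=p_i^*\sigma$. The following facts are classical.

\begin{lemma}\label{lem:U}\text{}
\begin{enumerate}
\item The manifold $U$ is simply connected, and each $p_i\colon U\to S$ is a surjective submersion with connected fibres.
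\item Every holomorphic two-form on $U$ equals $c_1\sigma_1+\cdots+c_n\sigma_n$ for some constants $c_i\in\IC$.
\end{enumerate}
\end{lemma}

\begin{proof}\text{}
\par{1.} We obtain $U$ from the simply connected manifold $S^n$ by removing the submanifolds $\{x_j=x_k\}$. We obtain the fibre of the submersion $p_i$ over $s\in S$ from $S^{n-1}$ by removing the submanifolds $\{x_j=x_k\}$ and $\{x_j=s\}$. All of these have codimension two, so \S\ref{s:basic} applies.

\par{2.} By Hartogs' theorem the form extends to a section of
$$
\Omega^2_{S^n}=\bigoplus_i\cO_{S^n}\cdot\sigma_i\ \oplus\ \bigoplus_{i<j}p_i^*\Omega^1_S\otimes p_j^*\Omega^1_S.
$$
The coefficient of $\sigma_i$ is constant since $S^n$ is compact. On each copy of $S$ obtained by fixing all the coordinates but $x_i$, the bundle $p_i^*\Omega^1_S\otimes p_j^*\Omega^1_S$ restricts to $\Omega^1_S\oplus\Omega^1_S$, which has no non-zero section. These copies cover $S^n$, so the mixed components vanish.
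\end{proof}

\section{Characterization of natural automorphisms}
\label{s:natural}

\begin{theorem}[Boissi\`ere--Sarti]\label{th:natural}
For any K3 surface $S$, projective or not, and any $n\geq 2$, the natural automorphisms of $S^{[n]}$ are exactly the automorphisms $f$ such that $f(E)=E$.
\end{theorem}

\begin{proof}
An automorphism of $S$ maps each subscheme to an isomorphic one, so natural automorphisms preserve $E$.

Conversely, assume that $f(E)=E$, so that $f(V)=V$. Since $U$ is simply connected, there is a map $g\colon U\to U$ with $\pi\circ g=f\circ\pi$. It is locally biholomorphic, as $\pi$ and $f$ are. Its first coordinate $h:=p_1\circ g\colon U\to S$ is therefore a holomorphic submersion, and
\begin{equation}\label{eq:member}
h(x_1,\ldots,x_n)\in f(\{x_1,\ldots,x_n\}).
\end{equation}

By Lemma~\ref{lem:U} we have $h^*\sigma=\sum_ic_i\sigma_i$ with constant coefficients. This form is block diagonal on $T_xU=\bigoplus_iT_{x_i}S$, so at every point $x\in U$:
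$$
\Ker d_xh=\Ker(h^*\sigma)_x=\bigoplus_{i\,:\,c_i=0}T_{x_i}S.
$$
The left-hand side has codimension two. Hence exactly one coefficient $c_k$ is non-zero, and $\Ker dh=\Ker dp_k$. As the fibres of $p_k$ are connected, $h$ is constant on them:
$$
h(x_1,\ldots,x_n)=\psi(x_k)
$$
for some map $\psi\colon S\to S$. This map is holomorphic because $p_k$ has local holomorphic sections, and it is a submersion because $h$ is. Since $S$ is compact, $\psi$ is an unramified covering, and since $S$ is simply connected, it is an automorphism.

Let $\xi\in V$. Any point of $\xi$ can be listed in the $k$-th position, so \eqref{eq:member} gives $\psi(\xi)\subset f(\xi)$. Both sets have $n$ elements, so they are equal. Thus $f=\psi^{[n]}$ on the dense set $V$, hence on $S^{[n]}$.
\end{proof}

\begin{remark}
The lift $g$ is the one of Beauville~\cite[\S5]{BeauvilleRemarks}, and the count in the last paragraph appears in Boissi\`ere~\cite[Lemme~1]{Boissiere}. That a product of K3 surfaces determines its factors is familiar from the decomposition theorem~\cite{Beauville} and from Oguiso~\cite[\S4]{Oguiso}. The advantage of detecting the factors by two-forms is that it works directly on the open set $U$, with no metric and no line bundle.
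\end{remark}

\begin{remark}
As in~\cite{BS}, it is enough to assume that $f$ fixes the class $e\in H^2(S^{[n]},\IZ)$ of $E$. Indeed $H^1(S^{[n]},\cO)=0$ \cite[\S6]{Beauville}, so $f^{-1}(E)-E$ is then the divisor of a meromorphic function. This function is holomorphic on $V$, and its pull-back to $U$ extends to $S^n$. It is therefore constant, and $f^{-1}(E)=E$.
\end{remark}

\section{Applications}
\label{s:applications}

The construction of $\psi$ uses neither the injectivity of $f$ nor its existence along $E$, and it works in any dimension. Recall that an irreducible holomorphic symplectic manifold $X$ is a simply connected compact K\"ahler manifold whose holomorphic two-forms are the multiples of a non-degenerate form $\sigma_X$. Define $\pi\colon U_X\to V_X$ as in \S\ref{s:configurations}, so that $V_X$ is the manifold of subsets of $X$ with $n$ elements.

\begin{proposition}\label{prop:open}
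Let $X$ and $Y$ be irreducible holomorphic symplectic manifolds of the same dimension $d$. Every locally biholomorphic map $f\colon V_X\to V_Y$ is of the form $\xi\mapsto\psi(\xi)$ for an isomorphism $\psi\colon X\to Y$. In particular, for a K3 surface $S$, the group of all biholomorphic automorphisms of $S^{[n]}\setminus E$ is $\Aut(S)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:U} holds for $X$ and $Y$, which have no non-zero holomorphic one-forms. The only addition to its proof is that a section of $p_i^*\Omega^2_X$ on $X^n$ is a multiple of $\sigma_X$ on each copy of $X$ where only $x_i$ varies, so it is the product of $p_i^*\sigma_X$ by a holomorphic function. Now lift $f$ to $g\colon U_X\to U_Y$ and put $h:=p_1\circ g$. The kernel of $h^*\sigma_Y=\sum_ic_ip_i^*\sigma_X$ has codimension $d$, so exactly one $c_k$ is non-zero. As before, $h=\psi\circ p_k$ for an unramified covering $\psi\colon X\to Y$, which is an isomorphism, and $f(\xi)=\psi(\xi)$ by counting.
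\end{proof}

Denote by $q$ the Beauville--Bogomolov form of $S^{[n]}$ and by $\omega$ its symplectic form. By Beauville~\cite[\S\S8--9]{Beauville}, we have $q(e,e)<0$ and there is a constant $c>0$ such that
$$
q(\alpha,\beta)=c\int_{S^{[n]}}\alpha\wedge\beta\wedge(\omega\wedge\bar\omega)^{n-1}
$$
for all classes $\alpha,\beta$ of type $(1,1)$. Boissi\`ere--Sarti~\cite[\S4]{BS} call the number $\lambda(f):=q(f^*e,e)/q(e,e)$ the \emph{index} of $f\in\Aut(S^{[n]})$. They ask whether it detects the natural automorphisms, and prove that it does when $\NS(S)$ is negative definite, or positive of rank one. The general case follows from Theorem~\ref{th:natural} and a standard positivity property of $q$ (see Boucksom~\cite[\S4]{Boucksom}), whose proof we recall.

\begin{proposition}\label{prop:index}
An automorphism of $S^{[n]}$ has index $1$ if it is natural, and index at most $0$ otherwise.
\end{proposition}

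\begin{proof}
If $f$ is natural, then $f^*e=e$. If not, $f^{-1}(E)$ and $E$ are distinct irreducible divisors by Theorem~\ref{th:natural}, so $f^*e\cdot e$ is the class of an effective, possibly zero, cycle of dimension $2n-2$. The form $\omega^{n-1}\wedge\bar\omega^{n-1}$ has non-negative integral on such a cycle. Hence $q(f^*e,e)\geq 0$ and $\lambda(f)\leq 0$.
\end{proof}

\section{Finite generation of the birational group}
\label{s:bir}

This section is independent of the previous ones. Consider a projective irreducible holomorphic symplectic manifold $X$. Its canonical bundle is trivial, so its birational transformations are isomorphisms in codimension one. They act on the lattice $\Pic(X)=\NS(X)$ by isometries of the Beauville--Bogomolov form. Let $B$ be the image of $\Bir(X)$ in $\Orth(\NS(X))$. We quote two results, both used in~\cite{BS}:
\begin{itemize}
\item Markman~\cite[Lemma~6.23]{Markman}: the monodromy operators which preserve the Hodge structure of $H^2(X,\IZ)$ induce a subgroup $\Gamma$ of finite index in $\Orth(\NS(X))$, and $\Gamma=W\rtimes B$, where $W$ is generated by the reflections in the prime divisors of negative square. This rests on Verbitsky's Torelli theorem.
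\item Borel--Harish-Chandra~\cite[Theorem~6.12]{BHC}: arithmetic groups, and in particular $\Gamma$, are finitely generated.
\end{itemize}
The proof in~\cite{BS} goes on to study the action on the symplectic form and on the transcendental lattice, and uses Calabi--Yau metrics. These steps can be replaced by the classical finiteness argument for the automorphisms of a polarized variety.

\begin{theorem}[Boissi\`ere--Sarti]\label{th:bir}
The group $\Bir(X)$ of a projective irreducible holomorphic symplectic manifold $X$ is finitely generated.
\end{theorem}

\begin{proof}
The group $B\cong\Gamma/W$ is finitely generated, so it is enough to show that $\Bir(X)\to B$ has finite kernel. Embed $X$ in $\IP^N$ by the complete linear system of a very ample line bundle $L$. An element $f$ of the kernel satisfies $f^*L\cong L$. Being an isomorphism in codimension one, it acts on $H^0(X,L)$, so it is induced by an element of the stabilizer $G$ of $X$ in $\PGL_{N+1}(\IC)$. The algebraic group $G$ acts faithfully on $X$, which is irreducible and spans $\IP^N$. Its Lie algebra thus embeds in $H^0(X,T_X)\cong H^0(X,\Omega^1_X)=0$, so $G$ is finite.
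\end{proof}

Cattaneo--Fu~\cite[Theorem~1.6]{CF} have proved the stronger result that both $\Aut(X)$ and $\Bir(X)$ are finitely presented.

\end{document}
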